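\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ddc}{dd^c}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{\bf Lelong numbers and full mass intersection\\ via concentration of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vu's theorem on the Lelong numbers of currents of full
mass intersection in big classes. The missing mass is exhibited directly, by
taking the maximum of each potential with an explicit competitor. The proof uses
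no blowup, no regularization of currents and no relative non-pluripolar product.
It also gives a quantitative estimate along subvarieties of positive dimension,
for reference currents which need not have minimal singularities.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} non-pluripolar product, full mass
intersection, Lelong number.

\noindent\textbf{\textit{Mathematics Subject Classification:}} 32U15, 32Q15.

\section{Introduction}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension
$n$, and $m$ is an integer with $1\le m\le n$. Given two cohomologous closed
positive $(1,1)$-currents $T,T'$ with potentials $u,u'$, one calls $T$
\emph{more singular} than $T'$ if $u\le u'+O(1)$. A current has \emph{minimal
singularities} if all closed positive currents in its class are more singular
than it. A class is \emph{big} if it contains a closed current
$P\ge\epsilon\omega$ for some $\epsilon>0$.

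Consider closed positive $(1,1)$-currents $T_j,T_j'$ in a class $\alpha_j$, with
$T_j$ more singular than $T'_j$, for $1\le j\le m$. Their non-pluripolar
products satisfy
\begin{equation}\label{eq-mono}
\int_X\langle T_1\wedge\cdots\wedge T_m\rangle\wedge\omega^{n-m}
\le\int_X\langle T'_1\wedge\cdots\wedge T'_m\rangle\wedge\omega^{n-m}.
\end{equation}
For $T'_j$ with minimal singularities in big classes this goes back to
\cite{BEGZ}; the general case is \cite[Theorem 1.1]{DDL-mono}, which builds on
\cite{WN}. The currents $T_1,\ldots,T_m$ are \emph{of full mass intersection} if
their non-pluripolar product is cohomologous to that of currents $T'_j\in\alpha_j$
with minimal singularities. In that case (\ref{eq-mono}) is an equality.

For an irreducible analytic set $V\subset X$, write
$\nu(T,V):=\inf_{x\in V}\nu(T,x)$ for the generic Lelong number of $T$ along $V$.
When $T$ has minimal singularities in a class $\alpha$, this number is denoted by
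$\nu(\alpha,V)$. Our purpose is to give a simple proof of the following theorem
of Vu.

\begin{theorem}[{\cite[Theorem 1.1]{Vu}}]\label{th-main}
Let $T_1,\ldots,T_m$ be closed positive $(1,1)$-currents of full mass
intersection whose classes $\alpha_1,\ldots,\alpha_m$ are big. Then for every
irreducible analytic set $V\subsetneq X$ with $\dim V\ge n-m$, we have
\[
\nu(T_j,V)=\nu(\alpha_j,V)
\]
for at least one index $j$.
\end{theorem}

The same argument yields a more general, quantitative statement. Fix a norm
$\|\cdot\|$ on $H^{1,1}(X,\R)$.

\begin{theorem}\label{th-quant}
For every irreducible analytic set $V\subsetneq X$ with $\dim V\ge n-m$, there is
a constant $C>0$ with the following property. For $1\le j\le m$, let
$T_j,T'_j,P_j$ be closed positive $(1,1)$-currents in a class $\alpha_j$. Assume
that $T_j$ and $P_j$ are more singular than $T'_j$, and that
$P_j\ge\epsilon_j\omega$ with $\epsilon_j>0$. Then
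\[
\int_X\big(\langle\wedge_{j=1}^mT'_j\rangle-\langle\wedge_{j=1}^mT_j\rangle\big)
\wedge\omega^{n-m}
\ge C\prod_{j=1}^m\frac{\epsilon_j}{\|\alpha_j\|}\big(\nu(T_j,V)-\nu(T'_j,V)\big).
\]
If $m=n$ and $V$ is a point, $C$ can be chosen independent of that point.
\end{theorem}

In particular, we recover the second main result of \cite{Vu}.

\begin{corollary}[{\cite[Theorem 1.2]{Vu}}]\label{cor-cone}
Let $\mathscr B\subset H^{1,1}(X,\R)$ be a closed cone whose nonzero elements are
big. There is $C>0$ such that
\[
\int_X\big(\langle\wedge_{j=1}^nT_{j,\min}\rangle-\langle\wedge_{j=1}^nT_j\rangle\big)
\ge C\prod_{j=1}^n\big(\nu(T_j,x)-\nu(\alpha_j,x)\big)
\]
for all $x\in X$, all $\alpha_j\in\mathscr B$ and all closed positive currents
$T_j\in\alpha_j$. Here $T_{j,\min}\in\alpha_j$ has minimal singularities.
\end{corollary}

Let us review the earlier work. For $m=n$ and $T_1=\cdots=T_n$,
Theorem~\ref{th-main} is due to Guedj--Zeriahi \cite{GZ} in K\"ahler classes and
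to Darvas--Di Nezza--Lu \cite{DDL-sing} in big classes; see also \cite{DDP} for
an argument with envelopes in this non-mixed case. The mixed case in K\"ahler
classes was treated in \cite{Vu-rel}, and optimal bounds for self-products in nef
classes were obtained in \cite{SuVu} using density currents.

The proof of Theorem~\ref{th-main} in \cite{Vu} constructs a new product of
classes from relative non-pluripolar products. It combines this product with
Demailly's approximation theorem, a desingularization of $V$ and a blowup.
Following that strategy, Su \cite{Su} extended the theorem to reference currents
$T_j'$ which are $\mathcal I$-model and satisfy $\int_X\langle T_j'^n\rangle>0$.
The last condition alone provides currents $P_j$ as in Theorem~\ref{th-quant}, by
\cite[Proposition 3.6]{DX}. Hence the $\mathcal I$-model hypothesis in
\cite[Theorem 1.1]{Su} can be dropped. More recently, Xia \cite{Xia} estimated
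the loss of mixed volume in terms of Lelong numbers along divisors over $X$, using
intersections of b-divisors, restricted volumes and transcendental Okounkov
bodies. His constants are explicit, which ours are not.

Here is the idea of our proof, which takes place entirely on $X$. Suppose that
every $T_j$ has an excess Lelong number along $V$. Then its potential $u_j$ lies
below the potential of a suitable K\"ahler current on most of a thin tube around
$V$, in the sense of Lebesgue measure. A smooth perturbation of these K\"ahler
currents spreads a fixed amount of mixed Monge--Amp\`ere mass over the tube. The
maxima of the $u_j$ with the perturbed potentials carry both this mass and almost
all the mass of $\langle\wedge_jT_j\rangle$. So the latter was not maximal.

The ingredients are known. The smooth perturbation is the concentration of mass of
Demailly--P\u{a}un \cite[Lemma 2.1]{DP}, which we reprove in the form we need.
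The K\"ahler currents are the convex combinations also used in
\cite[Lemma 3.3]{Vu}. Taking the maximum with a shifted potential is a standard
device; see \cite{GZ,DDL-mono}. Our contribution is the observation that the
concentrated mass dominates a normalized Lebesgue measure on the tube, so that it
is enough to compare potentials in measure. This is why neither analytic
singularities nor restrictions of currents to a divisor are needed.

Section~\ref{sec-conc} recalls the standard facts we use and proves two lemmas.
Section~\ref{sec-proof} contains the proofs of the statements above, and an
example concerning a question from \cite{Vu}.

\section{Non-pluripolar products and concentration of mass}\label{sec-conc}

We put $\ddc=\frac i\pi\partial\bar\partial$. Let $\theta_1,\ldots,\theta_m$ be
smooth closed real $(1,1)$-forms. For a tuple $u=(u_1,\ldots,u_m)$ in which $u_j$
is $\theta_j$-psh, consider the finite positive measure
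\[
\mu_u:=\big\langle\wedge_{j=1}^m(\theta_j+\ddc u_j)\big\rangle\wedge\omega^{n-m}.
\]
By construction it does not charge pluripolar sets. Besides (\ref{eq-mono}), we
need the following two properties; see \cite{BT} and
\cite[Proposition 1.4]{BEGZ}.

\begin{itemize}
\item \emph{Locality.} If $u_j=v_j$ on a plurifine open Borel set $O$ for every
$j$, then $\mathbf 1_O\mu_u=\mathbf 1_O\mu_v$. This applies to finite
intersections of sets $\{\varphi<\psi\}$ with $\varphi,\psi$ quasi-psh.

\item \emph{Multilinearity.} The non-pluripolar product is additive and positively
homogeneous in each current, and is the usual product on smooth forms. Thus, if
$\theta_j+\ddc u_j\ge\eta_j$ for smooth closed forms $\eta_j\ge0$, then
$\mu_u\ge\eta_1\wedge\cdots\wedge\eta_m\wedge\omega^{n-m}$.
\end{itemize}

In a chart, $\lambda$ denotes the Lebesgue measure and $B(x,r)$ the Euclidean
ball. The Lelong number of a quasi-psh function $v$ satisfies
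\begin{equation}\label{eq-lelong}
\sup_{B(x,r)}v\le\nu(v,x)\log r+O(1),\qquad
\frac1{\lambda(B(x,r))}\int_{B(x,r)}v\,d\lambda=\big(\nu(v,x)+o(1)\big)\log r
\end{equation}
as $r\to0$; see \cite[Chapter III]{Dem} or \cite{Kis}. (The second formula follows
from the one for spherical means by integrating over the radius.) By Siu's theorem
\cite{Siu}, $\nu(v,x)=\nu(v,V)$ for almost every point $x$ of an irreducible
analytic set $V$. Here ``almost every'' refers to the volume measure of the
regular part of $V$, which is the Dirac mass if $V$ is a point.

A Borel set $G$ has \emph{density one} at $x$ if
$\lambda(B(x,r)\setminus G)=o(r^{2n})$ as $r\to0$. This property is independent of
the chart and is stable under finite intersections.

\begin{lemma}\label{le-density}
If $u,v$ are quasi-psh and $\nu(v,x)<\nu(u,x)$, then $\{u<v\}$ has density one at
$x$.
\end{lemma}

\begin{proof}
Put $a:=\nu(v,x)$ and $b:=\nu(u,x)$. By (\ref{eq-lelong}), there is a constant $M$
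such that $v\le a\log r+M$ and $u\le b\log r+M$ on $B(x,r)$ for all small $r$. The
function $a\log r+M-v$ is nonnegative on $B(x,r)$, and its mean there is
$o(|\log r|)$, again by (\ref{eq-lelong}). On $B(x,r)\cap\{v\le u\}$ it is at
least $(b-a)|\log r|$. Chebyshev's inequality gives the result.
\end{proof}

The next lemma is a variant of \cite[Lemma 2.1]{DP}.

\begin{lemma}\label{le-conc}
Let $V\subsetneq X$ be an irreducible analytic set of codimension $k\le m$. There
exist a constant $c>0$, an $\omega$-psh function $\rho$ with $\nu(\rho,V)\le1$,
and smooth $\omega$-psh functions $\rho_r$ with $\rho\le\rho_r\le0$ for
$0<r<1/2$, such that
\[
\liminf_{r\to0}\int_G(\omega+\ddc\rho_r)^m\wedge\omega^{n-m}\ge c
\]
for every Borel set $G$ having density one at almost every point of $V$.
\end{lemma}

\begin{proof}
\textbf{Step 1: construction.} Cover $X$ by finitely many open sets $U_a$ on which
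the ideal sheaf of $V$ is generated by a tuple $f_a$ of holomorphic functions.
Choose real functions $\chi_a\in C_c^\infty(U_a)$ without common zero, scaled so
that
\[
F:=\sum_a\chi_a^2|f_a|^2\le1/2.
\]
Near a point where $\chi_b\neq0$, each $f_a$ occurring in the sum equals $M_af_b$
for a holomorphic matrix $M_a$, with $M_b$ the identity. So $F=|f_b|_h^2$ there,
where $h:=\sum_a\chi_a^2M_a^*M_a$ is a smooth Hermitian metric on a trivial
bundle. Away from its zeros, a holomorphic section $f$ satisfies the usual
inequality
$i\partial\bar\partial\log|f|_h^2\ge-\langle i\Theta_hf,f\rangle_h/|f|_h^2$, where
$\Theta_h$ is the curvature of $h$. By compactness, there is thus $A\ge1$ with
$\ddc\log F\ge-A\omega$ on $X\setminus V$. Equivalently,
\begin{equation}\label{eq-beta}
dF\wedge d^cF\le F\beta,\qquad\text{where }\ \beta:=\ddc F+AF\omega.
\end{equation}
By continuity, (\ref{eq-beta}) and its consequence $\beta\ge0$ hold on all of $X$.
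Put
\[
\rho:=\frac{\log F}{A+1},\qquad\rho_r:=\frac{\log(F+r^2)}{A+1},\qquad
\omega_r:=\omega+\ddc\rho_r.
\]
Then $\rho\le\rho_r\le0$, and (\ref{eq-beta}) gives
\begin{equation}\label{eq-omegar}
(A+1)\,\omega_r=(A+1)\,\omega+\frac{\beta-AF\omega}{F+r^2}
-\frac{dF\wedge d^cF}{(F+r^2)^2}
\ge\omega+\frac{r^2}{(F+r^2)^2}\,\beta.
\end{equation}
Hence the functions $\rho_r$ are $\omega$-psh, and so is their decreasing limit
$\rho$.

Near any regular point of $V$, take coordinates
$z=(z',z'')\in\C^k\times\C^{n-k}$ in which $V=\{z'=0\}$. Since $z'$ also generates
the ideal of $V$, the function $F$ is locally comparable to $|z'|^2$. Therefore
$\nu(\rho,V)=2/(A+1)\le1$. Moreover, at regular points of $V$ the form
$\beta=\sum_a\chi_a^2\ddc|f_a|^2$ has rank $k$, because the differentials of
generators of the ideal span the conormal space.

\medskip\noindent
\textbf{Step 2: the mass in a tube.} Below, $\gtrsim$ and $\lesssim$ denote
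inequalities up to positive constants independent of $r$ and $G$. Fix a chart as
above, small enough that $F\lesssim|z'|^2$ and
$\beta^k\wedge\omega^{n-k}\gtrsim\lambda$ on it. Let $D$ be a ball of $V$ which is
relatively compact in this chart ($D=V$ if $k=n$). For small $r$, put
$N_r:=\bigcup_{x\in D}B(x,r)$. On $N_r$ we have $F\lesssim r^2$. Since $k\le m$, we
can expand the $m$-th power of (\ref{eq-omegar}) and keep only the term containing
$\beta^k$. This gives
\[
\omega_r^m\wedge\omega^{n-m}\gtrsim r^{-2k}\beta^k\wedge\omega^{n-k}
\gtrsim r^{-2k}\lambda\quad\text{on }N_r.
\]
For each $z$, the set of $x\in D$ with $z\in B(x,r)$ has measure
$\lesssim r^{2(n-k)}$ in $D$. By Fubini's theorem,
\[
\int_G\omega_r^m\wedge\omega^{n-m}\gtrsim r^{-2k}\lambda(G\cap N_r)
\gtrsim\int_D\frac{\lambda(G\cap B(x,r))}{\lambda(B(x,r))}\,dx.
\]
The last integrand tends to $1$ for almost every $x\in D$, and Fatou's lemma
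completes the proof.
\end{proof}

\section{Proof of Theorems \ref{th-main} and \ref{th-quant}}\label{sec-proof}

Both theorems follow from one inequality.

\begin{proposition}\label{pro-key}
Let $V,T_j,T'_j,P_j,\epsilon_j$ be as in Theorem~\ref{th-quant}, and let $c$ be
the constant of Lemma~\ref{le-conc}. Assume that
$b_j:=\nu(T_j,V)-\nu(T_j',V)>0$ for every $j$, and put
\[
\delta_j:=\frac{b_j}{b_j+\nu(P_j,V)+\epsilon_j}\in(0,1).
\]
Then
\[
\int_X\big(\langle\wedge_{j=1}^mT'_j\rangle-\langle\wedge_{j=1}^mT_j\rangle\big)
\wedge\omega^{n-m}\ge c\prod_{j=1}^m\delta_j\epsilon_j.
\]
\end{proposition}

\begin{proof}
Choose a smooth form $\theta_j\in\alpha_j$, and nonpositive $\theta_j$-psh
potentials $u_j,u'_j,p_j$ of $T_j,T'_j,P_j$. With $\rho,\rho_r$ as in
Lemma~\ref{le-conc} and $\omega_r=\omega+\ddc\rho_r$, put
\[
v_j:=(1-\delta_j)u'_j+\delta_j(p_j+\epsilon_j\rho),\qquad
v_{j,r}:=(1-\delta_j)u'_j+\delta_j(p_j+\epsilon_j\rho_r).
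\]
We have $v_j\le v_{j,r}\le0$ and $v_{j,r}\le u'_j+O(1)$. Since
$P_j\ge\epsilon_j\omega$, the function $v_j$ is $\theta_j$-psh and
\begin{equation}\label{eq-pos}
\theta_j+\ddc v_{j,r}\ge\delta_j\epsilon_j\,\omega_r\ge0.
\end{equation}
By the choice of $\delta_j$, for almost every $x\in V$,
\begin{equation}\label{eq-nu}
\nu(v_j,x)\le\nu(T'_j,V)+\delta_j\big(\nu(P_j,V)+\epsilon_j\big)
<\nu(T'_j,V)+b_j=\nu(u_j,x).
\end{equation}

Fix $t>0$ and define
\[
w_j:=\max\{u_j,\,v_{j,r}-t\},\qquad
H_t:=\bigcap_{j=1}^m\{u_j>-t\},\qquad
G_t:=\bigcap_{j=1}^m\{u_j<v_j-t\}.
\]
The function $w_j$ is $\theta_j$-psh and $w_j\le u'_j+O(1)$. The sets $H_t$ and
$G_t$ are disjoint, plurifine open and independent of $r$. For every $j$ we have
$w_j=u_j$ on $H_t$ and $w_j=v_{j,r}-t$ on $G_t$. Using (\ref{eq-mono}), and then
locality, multilinearity and (\ref{eq-pos}), we obtain
\[
\mu_{u'}(X)\ge\mu_w(X)\ge\mu_w(H_t)+\mu_w(G_t)
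\ge\mu_u(H_t)+\Big(\prod_{j=1}^m\delta_j\epsilon_j\Big)
\int_{G_t}\omega_r^m\wedge\omega^{n-m}.
\]
By (\ref{eq-nu}) and Lemma~\ref{le-density} applied to $u_j$ and $v_j-t$, the set
$G_t$ has density one at almost every point of $V$. Letting $r\to0$ and using
Lemma~\ref{le-conc}, we get
\[
\mu_{u'}(X)\ge\mu_u(H_t)+c\prod_{j=1}^m\delta_j\epsilon_j.
\]
As $t\to\infty$, the sets $H_t$ increase to the complement of a pluripolar set.
So $\mu_u(H_t)\to\mu_u(X)$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Let $T'_j\in\alpha_j$ have minimal singularities. As $\alpha_j$ is big, it
contains a current $P_j\ge\epsilon_j\omega$ with $\epsilon_j>0$. Both $T_j$ and
$P_j$ are more singular than $T'_j$; in particular
$\nu(T_j,V)\ge\nu(\alpha_j,V)$. If this inequality were strict for every $j$, then
(\ref{eq-mono}) would be strict by Proposition~\ref{pro-key}. This contradicts the
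full mass assumption.
\end{proof}

For the quantitative statements it remains to follow the constants.

\begin{proof}[Proof of Theorem \ref{th-quant}]
If some $b_j$ vanishes, the claim is (\ref{eq-mono}). Otherwise
Proposition~\ref{pro-key} applies. The Lelong numbers of a closed positive
$(1,1)$-current $S$ are bounded by a constant, depending only on $(X,\omega)$,
times $\int_XS\wedge\omega^{n-1}$. We also have
$\epsilon_j\int_X\omega^n\le\int_XP_j\wedge\omega^{n-1}$. Hence
$b_j+\nu(P_j,V)+\epsilon_j\le C_0\|\alpha_j\|$, where $C_0$ depends only on
$(X,\omega)$ and the norm. The inequality follows with $C=c\,C_0^{-m}$.

We now check that $c$ can be chosen uniformly when $V=\{x_0\}$. Take finitely many
charts, each containing the closed ball $\{|z|\le3\}$, whose unit balls cover $X$.
In each chart fix a cutoff function $0\le\chi\le1$ with compact support in
$\{|z|<3\}$ and equal to $1$ on $\{|z|\le2\}$. For $|x_0|<1$, carry out the proof
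of Lemma~\ref{le-conc} with
\[
F:=\tfrac1{32}\big(\chi\,|z-x_0|^2+1-\chi\big)\le\tfrac12.
\]
On $\{|z|<2\}$ the function $\log F$ is psh. Elsewhere $F\ge1/32$, and the $C^2$
norm of $F$ is bounded independently of $x_0$. So $A$ can be chosen independent of
$x_0$. On $B(x_0,1)$ we have $F=|z-x_0|^2/32$ and $\beta\ge\ddc|z|^2/32$. Thus the
constants in Step~2 are independent of $x_0$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cone}]
Both sides vanish if some $\alpha_j$ is zero. The classes of norm one in
$\mathscr B$ form a compact subset of the big cone, which is open. So there is
$\epsilon>0$ such that every nonzero $\alpha\in\mathscr B$ contains a current
$P\ge\epsilon\|\alpha\|\omega$. Apply Theorem~\ref{th-quant} with $V=\{x\}$,
$T'_j=T_{j,\min}$ and $\epsilon_j=\epsilon\|\alpha_j\|$.
\end{proof}

It is asked in \cite{Vu} whether the equality in Theorem~\ref{th-main} always holds
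for at least $\dim V-(n-m)+1$ indices. The following example shows that it need
not.

\begin{example}
Let $\pi:X\to\mathbb P^2$ be the blowup of a point, let $V$ be the exceptional
curve, and let $m=n=2$. Put $T_1:=\omega+s[V]$, with $s>0$ so small that its class
$\alpha_1$ is K\"ahler. Let $T_2$ be the pullback of the Fubini--Study form; its
class $\alpha_2$ is big. Both classes have smooth semipositive representatives,
and $\int_VT_2=0$. Hence
\[
\int_X\langle T_1\wedge T_2\rangle=\int_X\omega\wedge T_2=\alpha_1\cdot\alpha_2,
\]
so $T_1,T_2$ are of full mass intersection. However,
$\nu(T_1,V)=s>0=\nu(\alpha_1,V)$. The equality therefore holds for only one index,
while $\dim V-(n-m)+1=2$.
\end{example}

\end{document}
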